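\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert #1\rVert}
\tikzset{filled/.style={fill=black!30!white}}

\title{Split Packing without Hats: A Short Proof of the Critical Density for Packing Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Fekete, Morr, and Scheffer proved that circles of arbitrary sizes fit into a square whenever their combined area is at most $\pi/(3+2\sqrt2)\approx 53.90\%$ of the area of the square, and into a right or obtuse triangle whenever it is at most the area of the incircle. Both bounds are tight.

We give one short proof for both theorems. It keeps their recursive construction, but needs none of the rounded subcontainers, called \emph{hats}, on which their analysis rests. We allow a subcontainer to stick out of the container, and observe that each circle in it still lies in a weighted average of two subsets of the container. Convexity then keeps the circle inside.
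\end{abstract}

\section{Introduction}

How much of a square can always be filled with circles, if an adversary chooses their sizes?

Deciding whether a particular set of circles fits into a square is $\mathsf{NP}$-hard, as shown by Demaine, Fekete, and Lang~\cite{DFL}. This makes it attractive to have sufficient conditions that depend on area alone. The \emph{critical density} of a container is the largest $\phi$ such that every set of objects with at most $\phi$ times the container's area can be packed into it. For squares in a square, Moon and Moser~\cite{MM} found the value $1/2$ in 1967.

For circles in a square, the question was raised in~\cite{DFL}, where two equal circles in opposite corners were proposed as the worst case. Fekete, Morr, and Scheffer~\cite{FMS} confirmed this with their algorithm \emph{Split Packing}, first presented by Morr~\cite{Morr}. They also determined the critical density of every non-acute triangle.

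Oh and Gilbert~\cite{OG} later developed an online version of Split Packing with reallocations, whose analysis also uses hats. The critical densities for circles in a circle~\cite{FKS} and for squares in a circle~\cite{FGJ} have since been found by other methods. We are not aware of a proof of the two theorems of~\cite{FMS} that is simpler than the original one.

\subsection{Results}

We give a self-contained proof of both theorems of~\cite{FMS}. The critical density for circles in a square is
\begin{equation}\label{eq:square}
  \phi_s=\frac{\pi}{3+2\sqrt2}\approx 53.90\%,
\end{equation}
and for circles in a non-acute triangle with side lengths $a$, $b$, and $c$ it is
\begin{equation}\label{eq:triangle}
  \phi_t=\pi\sqrt{\frac{(b+c-a)(c+a-b)(a+b-c)}{(a+b+c)^3}}.
\end{equation}
The proof consists of three short lemmas and one induction, shared by all these containers. It is constructive, with the same running time and approximation factor as in~\cite{FMS}.

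\subsection{Key Ideas}

The construction is the one from~\cite{FMS}. Cut the container into two right triangles, and distribute the circles greedily into two groups. Scale each triangle about its outer vertex until its incircle has the area of its group, and recurse. The two scaled triangles do not overlap. The difficulty is that one of them may grow out of the container, see Fig.~\ref{fig:square}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
  \draw[dashed,fill=black!7] (0,0) -- (2.7314,0) -- (0,2.7314) -- cycle;
  \draw[dashed,fill=black!7] (2.4142,2.4142) -- (0.3657,2.4142) -- (2.4142,0.3657) -- cycle;
  \draw[filled] (1.3657,0.5657) circle (0.5657);
  \draw[filled] (0.5657,1.3657) circle (0.5657);
  \draw[filled] (1.8142,1.8142) circle (0.6);
  \draw[thick] (0,0) rectangle (2.4142,2.4142);
  \node[below left] at (0,0) {$v_1$};
  \node[above right] at (2.4142,2.4142) {$v_2$};
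\end{tikzpicture}
\caption{The lower triangle leaves the square, but its circles do not.}
\label{fig:square}
\end{figure}

In~\cite{FMS}, this is repaired by rounding off the corners of the triangles, which gives the hats. A minimum circle size is carried through the induction as a second parameter. Separate calculations show that two hats fit into an isosceles right triangle, into a square, and into a general non-acute triangle. Further lemmas extend this to containers that are themselves rounded.

Our first idea is to let the triangle stick out. The induction then deals with ordinary triangles only, and containment is checked afterwards, one circle at a time.

Our second idea is that this check requires no measurements. Normalize the combined area to $\pi$. Let $T$ be one half of the container, with inradius $p$, and let $D$ be a unit circle pushed into its outer corner. If the group of $T$ contains a circle of radius $r$, then the scaled triangle has inradius at most
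\[
  r\cdot 1+(1-r)\cdot p .
\]
This forces the circle into the set
\[
  r\cdot D+(1-r)\cdot T,
\]
which lies in the container because the container is convex.

The greedy rule, the cuts, and the separation of the two groups by a line are all due to~\cite{FMS}. The bound $r+(1-r)p$ also occurs there in an equivalent form, as the condition for a hat to fit into a triangle, and is verified by a long chain of rearrangements. Our contribution is the analysis: the bound is an instance of the triangle inequality, and by convexity it alone gives containment in every case.

\section{Greedy Splitting}

We first divide the circles. Throughout, a circle includes its interior, and a \emph{packing} places circles inside a container so that their interiors are disjoint.

\begin{definition}
A \emph{set of circles} $C$ is a finite multiset of positive radii. Its \emph{norm} is $\norm{C}=(\sum_{r\in C}r^2)^{1/2}$, so its combined area is $\pi\norm{C}^2$.
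\end{definition}

Algorithm~\ref{alg:split} is the weighted greedy rule of~\cite{FMS}, written in terms of norms. It is a form of longest-job-first scheduling~\cite{Graham}.

\begin{algorithm}[ht]
\caption{\textsc{Split}$(C,p_1,p_2)$}
\label{alg:split}
\begin{algorithmic}
  \State Start with two empty groups $C_1$ and $C_2$
  \ForAll{$r\in C$, from largest to smallest}
    \State Add $r$ to a group $C_i$ for which $\norm{C_i}/p_i$ is smallest
  \EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Let $p_1,p_2\in(0,1]$ with $p_1^2+p_2^2\ge1$, and let $C$ consist of at least two circles, with $\norm{C}\le1$. Then \textsc{Split} produces two nonempty groups, and
\begin{equation}\label{eq:greedy}
  \norm{C_i}\le r+(1-r)p_i\qquad\text{for every } r\in C_i .
\end{equation}
\end{lemma}

\begin{proof}
The first two circles go to different groups. Fix $i$ and write $p=p_i$. The right side of~\eqref{eq:greedy} is nondecreasing in $r$, so we may take $r$ to be the last circle added to $C_i$.

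Just before $r$ is added, let the groups have norms $t_1p_1$ and $t_2p_2$. Then $t_i=\min\{t_1,t_2\}$, and $r$ is in neither group yet, so
\[
  t_i^2\le t_1^2p_1^2+t_2^2p_2^2\le 1-r^2 .
\]
With $q=\sqrt{1-p^2}$, this gives
\[
  \norm{C_i}^2=r^2+t_i^2p^2\le r^2+(1-r^2)p^2=p^2+r^2q^2 .
\]
Thus $\norm{C_i}$ is at most the length of the vector $(p,rq)=r\,(p,q)+(1-r)\,(p,0)$. By the triangle inequality, that length is at most $r+(1-r)p$.
\qed
\end{proof}

\section{Cutting the Container}

Next, we divide the container. Suppose that a line $\ell$ cuts a convex polygon $K$ into two right triangles $T_1$ and $T_2$. Let $p_i$ be the inradius of $T_i$, and let $v_i$ be its vertex not on $\ell$.

Write $S_i(R)$ for the copy of $T_i$ scaled about $v_i$ to have inradius $R$. Let $D_i$ be the incircle of $S_i(1)$, and let $h_i$ be the height of $S_i(1)$ from $v_i$. Then $S_i(R)$ has height $Rh_i$. In particular, the distance from $v_1$ to $v_2$, measured perpendicular to $\ell$, is
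\[
  w=p_1h_1+p_2h_2 .
\]

\begin{definition}\label{def:good}
The cut is \emph{good} if
\begin{itemize}
  \item[(1)] $p_i\le1$ and $D_i\subseteq K$ for $i=1,2$, and
  \item[(2)] $h_1^2+h_2^2\le w^2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cuts}
The square of side length $1+\sqrt2$ has a good cut, and so does every non-acute triangle of inradius $1$.
\end{lemma}

\begin{proof}
Cut the square along a diagonal. Then $p_1=p_2=1/\sqrt2$, and the unit circle in the corner $v_i$ fits because $2<1+\sqrt2$. Also $h_1=h_2$ and $w=\sqrt2\,h_1$, so (2) holds with equality.

Cut the triangle along the altitude from its largest angle $\gamma\ge90^\circ$, as in Fig.~\ref{fig:triangle}. Both $D_1$ and $D_2$ are the incircle of $K$, and (1) follows. Let $x$, $y$, and $z$ be the lengths of the tangents to the incircle from $v_1$, $v_2$, and the third vertex. Then
\[
  h_1=x+1,\qquad h_2=y+1,\qquad w=x+y,\qquad z=\cot(\gamma/2)\le1 .
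\]
As the inradius is $1$, the area equals the semiperimeter $x+y+z$, and Heron's formula becomes $xyz=x+y+z$. Hence $xy=1+(x+y)/z\ge1+x+y$, and
\[
  w^2-h_1^2-h_2^2=2(xy-x-y-1)\ge0 .
\]
This is (2).
\qed
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
  \draw[dashed,fill=black!7] (0,0) -- (5,0) -- (5,2.6667) -- cycle;
  \draw[filled] (4,1) circle (1);
  \draw[thick] (0,0) -- (6,0) -- (4.2857,2.2857) -- cycle;
  \draw[dotted,thick] (4.2857,-0.1) -- (4.2857,2.8) node[above] {$\ell$};
  \node at (3.65,1) {$D_1$};
  \node[left] at (0,0) {$v_1$};
  \node[right] at (6,0) {$v_2$};
  \node[right] at (5,2.4) {$S_1(1)$};
  \draw[|-|] (0,-0.3) -- node[below] {$x$} (4,-0.3);
  \draw[-|] (4,-0.3) -- node[below] {$y$} (6,-0.3);
  \draw[|-|] (0,-0.9) -- node[below] {$h_1=x+1$} (5,-0.9);
\end{tikzpicture}
\caption{A good cut of a non-acute triangle.}
\label{fig:triangle}
\end{figure}

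\section{Split Packing}

The following lemma replaces all reasoning about hats. For point sets $A$ and $B$, we write $A+B=\{a+b: a\in A,\ b\in B\}$.

\begin{lemma}\label{lem:inside}
Consider a good cut of $K$ and a circle of radius $r\le1$ that lies in $S_i(R)$. If $R\le r+(1-r)p_i$, then the circle lies in $K$.
\end{lemma}

\begin{proof}
Put the origin at $v_i$, write $S=S_i(1)$, and let $o$ be the center of $D_i$. Then $S_i(R)=RS$ has incenter $Ro$. Moving its three sides inward by $r$ gives the homothetic triangle with the same incenter and inradius $R-r\ge0$, namely $ro+(R-r)S$. This triangle contains the center of our circle, so the circle lies in
\[
  rD_i+(R-r)S .
\]
Since $S$ is convex and contains the origin, the assumption $R-r\le(1-r)p_i$ gives $(R-r)S\subseteq(1-r)p_iS=(1-r)T_i$. So the circle lies in $rD_i+(1-r)T_i$. Both $D_i$ and $T_i$ lie in the convex set $K$, and therefore so does this set.
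\qed
\end{proof}

We can now carry out the induction.

\begin{theorem}\label{th:split}
If $K$ has a good cut, then every set of circles $C$ with $\norm{C}\le1$ can be packed into $K$.
\end{theorem}

\begin{proof}
We use induction on the number of circles, for all $K$ at once. A single circle fits into $D_1$, so assume that there are at least two.

By the Cauchy--Schwarz inequality and (2),
\[
  w^2\le(p_1^2+p_2^2)(h_1^2+h_2^2)\le(p_1^2+p_2^2)\,w^2 .
\]
Thus $p_1^2+p_2^2\ge1$, and Lemma~\ref{lem:greedy} divides $C$ into two nonempty groups $C_1$ and $C_2$. Let $R_i=\norm{C_i}$. The triangle $S_i(R_i)$ is a right triangle of inradius $R_i$, so after scaling by $1/R_i$ it has a good cut by Lemma~\ref{lem:cuts}. By induction, we can pack $C_i$ into $S_i(R_i)$.

Every circle placed in this way lies in $K$, by~\eqref{eq:greedy} and Lemma~\ref{lem:inside}.

It remains to see that the groups do not overlap. Project onto an axis perpendicular to $\ell$, with $v_1$ at $0$ and $v_2$ at $w$. The two triangles project onto $[0,R_1h_1]$ and $[w-R_2h_2,w]$. These intervals have disjoint interiors, because
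\[
  R_1h_1+R_2h_2\le\norm{C}\sqrt{h_1^2+h_2^2}\le w ,
\]
again by the Cauchy--Schwarz inequality and (2).
\qed
\end{proof}

\subsection{Analysis}

The proof describes an algorithm. For $n$ circles, its recursion tree has $n$ leaves and $n-1$ inner nodes. After sorting once, each inner node runs \textsc{Split} in linear time and constructs two triangles. This amounts to $\mathcal{O}(n)$ geometric constructions and $\mathcal{O}(n^2)$ numerical operations.

An arbitrary set $C$ is packed into the copy of $K$ scaled by $\norm{C}$. Any container for $C$ has area at least $\pi\norm{C}^2$, so this approximates the area of the smallest container of the same shape within a factor of $\operatorname{area}(K)/\pi$. For squares, the factor is $(3+2\sqrt2)/\pi\approx1.8552$.

\section{Packing into Squares and Triangles}

Both main results now follow by scaling.

\begin{theorem}\label{th:square}
Every set of circles whose combined area is at most $\phi_s=\pi/(3+2\sqrt2)$ times the area of a square can be packed into that square. This fails for every larger constant.
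\end{theorem}

\begin{proof}
Let the square have side length $1+\sqrt2$, and thus area $3+2\sqrt2$. The area condition then reads $\norm{C}\le1$, and Lemma~\ref{lem:cuts} and Theorem~\ref{th:split} provide the packing.

Any combined area larger than $\pi$ is attained by two equal circles of radius $r>1/\sqrt2$. Their centers would have to lie in a square of side length $1+\sqrt2-2r<1$. They would then be at distance less than $\sqrt2<2r$, so the circles would overlap.
\qed
\end{proof}

\begin{theorem}\label{th:triangle}
Every set of circles whose combined area is at most that of the incircle of a non-acute triangle can be packed into that triangle. This fails for every larger area, and the critical density is given by~\eqref{eq:triangle}.
\end{theorem}

\begin{proof}
Scale the inradius to $1$, and apply Lemma~\ref{lem:cuts} and Theorem~\ref{th:split}. A single circle larger than the incircle does not fit.

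A triangle with area $\Delta$ and semiperimeter $s$ has inradius $\Delta/s$. So the critical density is $\pi\Delta/s^2$, which is~\eqref{eq:triangle} by Heron's formula.
\qed
\end{proof}

\section{Conclusion}

We have obtained the critical densities for circles in squares and in non-acute triangles from one induction, in which the greedy rule and convexity keep the circles inside the container.

The results of~\cite{FMS} on \textbf{hats} can be recovered afterwards. A triangle with corners rounded to radius $\rho$ is the union of all circles of radius $\rho$ in the triangle. It therefore contains every circle of radius at least $\rho$ that the triangle contains, and Theorem~\ref{th:triangle} packs such circles into the hat with no further work.

For \textbf{other containers}, it is enough to find a good cut. For example, cut a $2\times m$ rectangle with $m\ge1+3/\sqrt2$ along a diagonal. Here $p_1=p_2=(m+2-\sqrt{m^2+4})/2$ lies in $[1/\sqrt2,1)$, the unit circles fit into the corners, and $w=2p_1h_1\ge\sqrt2\,h_1$. So the cut is good, and the worst case is a single circle. A result for such long rectangles is announced in~\cite{FMS}.

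For \textbf{acute triangles} of inradius $1$, the calculation in Lemma~\ref{lem:cuts} has $z>1$, and condition (2) fails. The conjecture of~\cite{FMS} on their critical density is not settled by our argument.

\end{document}
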